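\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\VZ}{\widehat{\mathcal{Z}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Multilinear maps of zonoids]{Monotonicity, multilinear maps,\\ and the zonoid algebra}
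\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breiding, B\"urgisser, Lerario and Mathis that lifts
multilinear maps of Euclidean spaces to zonoids. On zonotopes the lift is a finite sum which, in
each argument, is a Minkowski sum of linear images, and is therefore monotone. From monotonicity we
obtain the extension to zonoids and all three continuity assertions of the theorem: on zonoids, on
virtual zonoids, and on signed measures. The proof needs no tensor products, random vectors, length
functional, product measures or spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the multiplication of convex bodies. The bodies in question are the
\emph{zonoids} centered at the origin, that is, the Hausdorff limits of finite Minkowski sums of
the segments
\[
 [x]:=\{tx \mid -\tfrac12\le t\le \tfrac12\}.
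\]
The finite sums themselves are the \emph{zonotopes}. The zonoids in a Euclidean space $V$ form a
cone $\Z(V)$, and their formal differences form the normed space $\VZ(V)$ of
\emph{virtual zonoids}.

Let $M\colon V_1\times\cdots\times V_p\to W$ be a multilinear map of Euclidean spaces. Breiding,
B\"urgisser, Lerario and Mathis \cite[Theorem~4.1]{BBLM} proved that the rule
\[
 ([v_1],\ldots,[v_p])\mapsto [M(v_1,\ldots,v_p)]
\]
has a unique multilinear, separately continuous extension to virtual zonoids. On zonoids this
extension is zonoid valued, monotone and jointly continuous. When virtual zonoids are read as
signed measures, it is sequentially weak--$*$ continuous. Taking for $M$ the wedge product gives
the \emph{zonoid algebra}, which has since been applied to random submanifolds \cite{MS} and to
probabilistic intersection theory \cite{BBLM2}. Mathis \cite{Mathis} calls the result the
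\emph{fundamental theorem of zonoid calculus}. We reprove it, with all of its assertions, as
Theorem~\ref{thm:main}.

The proof in \cite{BBLM} factors $M$ through the tensor product. Zonoids are represented by random
vectors, using Vitale's theorem \cite{Vitale}, and the tensor product is shown not to depend on the
representatives (Lemma~3.2 there). Its continuity rests on the length of a zonoid, a Gaussian
formula for the length, and a comparison of length and radius (Proposition~2.9, Corollary~2.14,
Lemma~3.9). Linear maps are treated separately (Proposition~2.21). For the assertion on measures,
both factors are examined a second time: the tensor product through the Segre embedding and the
convergence of product measures (Lemma~3.8, Theorem~3.10), and the linear map through the density
of the range of the cosine transform (Theorem~2.26, Lemma~2.31).

We work with $M$ directly and write a formula only for zonotopes. The resulting map $F$ is visibly
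Minkowski multilinear and monotone. Now a cube is a zonotope that contains the unit ball. So if $Q$
is a tuple of such cubes, and $P,P'\subset rQ$ are tuples of zonotopes at distance at most $\eps$,
then
\[
 F(P)\ \subset\ F(P'+\eps Q)\ \subset\ F(P')+\big((r+\eps)^p-r^p\big)F(Q).
\]
This line produces the map on zonoids together with its continuity, and no integral representation
of a zonoid is involved. The same cube gives separate continuity on virtual zonoids. The assertion
on signed measures then follows from continuity on zonoids by passing to subsequences, so we never
have to compute what the map does to a measure. The classical correspondence between zonoids and
measures enters only in this last assertion, which cannot be stated without it. We include a short
proof of that correspondence as well.

Several ingredients have earlier sources. The tensor product of zonoids and its formula on
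zonotopes are due to Aubrun and Lancien \cite[\S3.1]{AL}. They define it by generating measures, and
they prove that it is well defined and monotone by integrating over one factor at a time, a result
they trace to Rosenthal and Szarek \cite[Lemma~2]{RS}. Our identity \eqref{eq:images} is the finite,
geometric form of their computation. Steinberger and Zhang \cite{SZ} define a product of ranges of
vector measures through product measures, and they study it by discrete approximation and
approximate inclusions. The principle that monotonicity forces continuity is familiar for positive
operators and for translation invariant valuations \cite{McMullen}. A subsequence argument based on
the Banach--Steinhaus theorem is applied to the cosine transform in \cite[Theorem~2.26]{BBLM}. Our
contribution is to show that monotonicity on zonotopes suffices both to construct the map and to
prove every continuity assertion about it.

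\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:zonoids} fixes notation and proves the correspondence with measures.
Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:algebra}, on which the
proof does not depend, recovers the zonoid algebra and the formulas for mixed volumes and random
determinants, and determines the optimal Lipschitz constant of the induced map.

\section{Zonoids}\label{sec:zonoids}

Everything in this section is classical. We let $V$ be a finite dimensional Euclidean space with
closed unit ball $B(V)$ and orthonormal basis $e_1,\ldots,e_m$.

\subsection{Convex bodies and virtual zonoids}

We use the following basic facts; see \cite[\S\S1.7--1.8]{Schneider}. The \emph{Hausdorff distance}
$d_H(K,L)$ of two convex bodies (nonempty compact convex sets) is the least $\eps\ge0$ with
$K\subset L+\eps B(V)$ and $L\subset K+\eps B(V)$. It is a complete metric. The
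\emph{support function} $h_K(u):=\max_{x\in K}\langle u,x\rangle$ identifies convex bodies with
sublinear functions on $V$. It turns Minkowski sums, nonnegative multiples and inclusions into
sums, multiples and inequalities, and it turns $d_H$ into the uniform distance on $B(V)$. In
particular, sums, multiples and inclusions are compatible with limits. The support function of the
segment $[x]$ is $\frac12|\langle\cdot,x\rangle|$.

A \emph{zonotope} is a sum $[x_1]+\cdots+[x_n]$, and we call $x_1,\ldots,x_n$ a list of
\emph{generators} for it. The cone $\Z(V)$ of \emph{zonoids} is the closure of the set of
zonotopes, so it is complete. The cube
\[
 Q(V):=[2e_1]+\cdots+[2e_m]
\]
is a zonotope containing $B(V)$.

A \emph{virtual zonoid} is a formal difference $K-L$ of zonoids, identified with the function
$h_{K-L}:=h_K-h_L$. Virtual zonoids form a vector space $\VZ(V)$ with norm $\|K-L\|:=d_H(K,L)$. By
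construction, the segments span a dense subspace. Note that $K\subset\|K\|\,B(V)$ for a zonoid $K$.

A map on tuples of zonotopes or zonoids is \emph{Minkowski multilinear} if in each argument it is
additive and commutes with nonnegative scalars. It is \emph{monotone} if it preserves componentwise
inclusion.

\subsection{Generating measures}

This subsection is used only for part (3) of Theorem~\ref{thm:main}. Let $\cM(\PP(V))$ be the space
of finite signed Borel measures on the projective space of $V$, whose points we represent by unit
vectors. Convergence of measures always refers to the weak--$*$ topology, that is, to integration
against continuous functions. We need three standard facts, valid on any compact metric space.
\begin{enumerate}
\item[(a)] A convergent sequence of signed measures is bounded in total variation
(Banach--Steinhaus).
\item[(b)] A sequence of nonnegative measures with bounded masses has a subsequence converging to a
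nonnegative measure (Banach--Alaoglu).
\item[(c)] A nonnegative measure is the limit of a sequence of finitely supported nonnegative
measures (move the mass of each cell of a fine partition to one of its points).
\end{enumerate}
We also recall that a sequence converges to a given point as soon as each of its subsequences has a
further subsequence converging to that point.

The \emph{cosine transform} of $\mu\in\cM(\PP(V))$ is the function
$\HH\mu(u):=\int|\langle u,x\rangle|\,\mu(\dd x)$ on $V$. The next proposition is well known; see
\cite[\S3.5]{Schneider} and \cite[\S5]{Bolker}. We prove injectivity by reduction to the Fourier
transform, an idea familiar from the equimeasurability theorem \cite{Rudin} and from lift
zonoids~\cite{KM}.

\begin{proposition}\label{prop:measures}
The formula $h_{K_\mu}=\HH\mu$ defines a linear bijection $\mu\mapsto K_\mu$ from $\cM(\PP(V))$ to
$\VZ(V)$, under which the nonnegative measures correspond to the zonoids. For nonnegative measures,
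$\mu_n\to\mu$ if and only if $K_{\mu_n}\to K_\mu$.
\end{proposition}

\begin{proof}
Suppose $\HH\mu=0$ and fix $v\ne0$. The chart $x\mapsto x/\langle v,x\rangle$ embeds
$U:=\{x\in\PP(V)\mid\langle v,x\rangle\neq0\}$ in $V$. Let $\nu$ be the image of the measure
$|\langle v,x\rangle|\,\mu(\dd x)$ under this chart. For $g\in C^2_c(\R)$, integration by parts
shows that $\int_\R|b-ta|\,g''(t)\,\dd t$ equals $2|a|\,g(b/a)$ if $a\ne0$, and $0$ if $a=0$. By
Fubini's theorem,
\[
 0=\int_\R \HH\mu(u-tv)\,g''(t)\,\dd t=2\int_V g(\langle u,y\rangle)\,\nu(\dd y)
 \qquad\text{for all }u\in V.
\]
By bounded convergence the last integral also vanishes for $g=\cos$ and $g=\sin$. Thus $\nu$ has
zero Fourier transform, so $\nu=0$ and $\mu|_U=0$. The charts for $v=e_1,\ldots,e_m$ cover
$\PP(V)$. Hence $\HH$ is injective.

Now let $\mu_n\ge0$. If $\mu_n\to\mu$, then $\HH\mu_n\to\HH\mu$ pointwise. The convergence is
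uniform on $B(V)$, because the masses of the $\mu_n$ are bounded and are Lipschitz constants for
the $\HH\mu_n$. The zonotopes are exactly the bodies given by finitely supported nonnegative
measures, so by~(c) every $\mu\ge0$ defines a zonoid $K_\mu$.

Conversely, suppose $K_{\mu_n}\to K$. Since $\sum_k|\langle e_k,x\rangle|\ge1$ for unit vectors
$x$, the mass of $\mu_n$ is at most $\sum_k\HH\mu_n(e_k)$, which is bounded. By (b), every
subsequence has a further subsequence converging to some $\mu\ge0$, and then $K_\mu=K$. By
injectivity $\mu$ does not depend on the subsequence, so $\mu_n\to\mu$. Applied to zonotopes
converging to a given zonoid, this also shows that every zonoid is some $K_\mu$ with $\mu\ge 0$.
Taking differences gives the bijection.
\end{proof}

\section{Multilinear maps on zonoids}\label{sec:main}

We now state and prove \cite[Theorem~4.1]{BBLM}.

\begin{theorem}[Breiding, B\"urgisser, Lerario, Mathis]\label{thm:main}
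For every multilinear map $M\colon V_1\times\cdots\times V_p\to W$ of Euclidean spaces, there is
exactly one multilinear and separately continuous map
$\hM\colon\VZ(V_1)\times\cdots\times\VZ(V_p)\to\VZ(W)$ satisfying
\begin{equation}\label{eq:segments}
 \hM([v_1],\ldots,[v_p])=[M(v_1,\ldots,v_p)]\qquad\text{for all }v_i\in V_i.
\end{equation}
It has the following properties.
\begin{enumerate}
\item It restricts to a continuous map $\Z(V_1)\times\cdots\times\Z(V_p)\to\Z(W)$.
\item This restriction is monotone.
\item The corresponding multilinear map $\tM$ of signed measures, defined by
\[
 K_{\tM(\mu_1,\ldots,\mu_p)}=\hM(K_{\mu_1},\ldots,K_{\mu_p}),
\]
is jointly sequentially continuous for the weak--$*$ topologies.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: zonotopes.}
For zonotopes $P_i=\sum_k[x_{i,k}]\subset V_i$, put
\[
 F(P_1,\ldots,P_p):=\sum_{k_1,\ldots,k_p}[M(x_{1,k_1},\ldots,x_{p,k_p})].
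\]
A linear map $A$ sends $\sum_k[x_k]$ to $\sum_k[Ax_k]$. Summing over $k_1$ first, we therefore get
\begin{equation}\label{eq:images}
 F(P_1,\ldots,P_p)=\sum_{k_2,\ldots,k_p}A_{k_2,\ldots,k_p}(P_1),\qquad
 A_{k_2,\ldots,k_p}:=M(\,\cdot\,,x_{2,k_2},\ldots,x_{p,k_p}).
\end{equation}
This is a Minkowski sum of linear images of the set $P_1$. So it does not depend on the generators
of $P_1$, and it respects sums, nonnegative multiples and inclusions in $P_1$. The same holds in
every other argument. Changing one argument at a time, we see that $F$ is well defined, Minkowski
multilinear and monotone.

\smallskip
\emph{Step 2: zonoids.}
We add, scale and compare tuples componentwise, and we put $Q:=(Q(V_1),\ldots,Q(V_p))$. Let
$P,P'\subset rQ$ be tuples of zonotopes with $d_H(P_i,P_i')\le\eps$ for all $i$. Then
$P\subset P'+\eps Q$, and hence
\[
 F(P)\ \subset\ F(P'+\eps Q)\ \subset\ F(P')+\big((r+\eps)^p-r^p\big)F(Q).
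\]
For the second inclusion, expand by multilinearity: each of the $\binom pj$ terms with $j\ge1$
arguments taken from $\eps Q$ is contained in $\eps^jr^{p-j}F(Q)$. Exchanging $P$ and $P'$, we
obtain
\[
 d_H\big(F(P),F(P')\big)\le\big((r+\eps)^p-r^p\big)\,\|F(Q)\|.
\]
Thus $F$ is uniformly continuous on bounded sets. As $\Z(W)$ is complete, $F$ extends to a
continuous map $\Z(V_1)\times\cdots\times\Z(V_p)\to\Z(W)$, which is Minkowski multilinear by
continuity. It is also monotone. Indeed, let $K\subset L$ be tuples of zonoids and take tuples of
zonotopes $P^{(n)}\to K$ and $R^{(n)}\to L$. Then $P^{(n)}\subset R^{(n)}+\eps_nQ$ for some
$\eps_n\to0$. Applying $F$ and letting $n\to\infty$ gives $F(K)\subset F(L)$.

\smallskip
\emph{Step 3: virtual zonoids.}
An additive, positively homogeneous map $T$ from $\Z(V)$ to a vector space extends linearly to
$\VZ(V)$ by $T(K-L):=TK-TL$. This is well defined because $K-L=K'-L'$ means $K+L'=K'+L$. Extending
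$F$ in this way in one argument after another gives a multilinear map $\hM$ that satisfies
\eqref{eq:segments}, (1) and (2).

For separate continuity it suffices, by symmetry and multilinearity, to consider
$T:=\hM(\,\cdot\,,K_2,\ldots,K_p)$ with zonoids $K_2,\ldots,K_p$. Let $C$ be any zonoid containing
$B(V_1)$, such as the cube. If $K,L\in\Z(V_1)$ and $\eps=\|K-L\|$, then $K\subset L+\eps C$ and
$L\subset K+\eps C$. By~(2), $TK\subset TL+\eps\,TC$ and $TL\subset TK+\eps\,TC$. So $T$ is bounded:
\begin{equation}\label{eq:bounded}
 \|T(K-L)\|\le\|TC\|\;\|K-L\|.
\end{equation}

For uniqueness, recall that the segments span a dense subspace of each $\VZ(V_i)$. If two separately
continuous multilinear maps agree on tuples of segments, they therefore still agree when the first
argument is arbitrary, then when the first two are, and so on.

\smallskip
\emph{Step 4: signed measures.}
By (1) and Proposition~\ref{prop:measures}, the restriction of $\tM$ to tuples of nonnegative
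measures is sequentially continuous. Now let $\mu_{i,n}\to\mu_i$ for $1\le i\le p$, with Jordan
decompositions $\mu_{i,n}=\mu_{i,n}^+-\mu_{i,n}^-$. By (a) and (b), every subsequence has a further
subsequence along which all $2p$ sequences $\mu_{i,n}^\pm$ converge, say to $\nu_i^\pm\ge0$. Then
$\nu_i^+-\nu_i^-=\mu_i$, and along this subsequence
\begin{align*}
 \tM(\mu_{1,n},\ldots,\mu_{p,n})
 &=\sum_{s\in\{\pm\}^p}s_1\cdots s_p\,\tM(\mu_{1,n}^{s_1},\ldots,\mu_{p,n}^{s_p})\\
 &\to\sum_{s\in\{\pm\}^p}s_1\cdots s_p\,\tM(\nu_1^{s_1},\ldots,\nu_p^{s_p})
 =\tM(\mu_1,\ldots,\mu_p).
\end{align*}
The limit does not depend on the subsequence, which proves (3).
\end{proof}

\section{The zonoid algebra, mixed volumes and random determinants}\label{sec:algebra}

The proof of the theorem is complete. In this section we check that the main applications in
\cite{BBLM} remain within easy reach of the construction above.

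\subsection{Zonoid algebra}

Let $m=\dim V$ and $\A(V):=\bigoplus_{d=0}^m\VZ(\Lambda^dV)$. Theorem~\ref{thm:main} lifts the
wedge products $\Lambda^dV\times\Lambda^eV\to\Lambda^{d+e}V$ to a bilinear product $\wedge$ on
$\A(V)$. The following is \cite[Theorem~4.5]{BBLM}, apart from a length inequality that we discuss
in Remark~\ref{rem:length}.

\begin{corollary}
With this product, $\A(V)$ is a graded real algebra that is associative and commutative and has
unit $[1]$. Products of zonoids are zonoids, and they depend continuously and monotonically on the
factors.
\end{corollary}

\begin{proof}
In each of the identities $(K\wedge L)\wedge N=K\wedge(L\wedge N)$, $K\wedge L=L\wedge K$ and
$[1]\wedge K=K$ for homogeneous elements, both sides are multilinear and separately continuous. The
identities hold for segments, since $[-w]=[w]$, so they hold in general by uniqueness. The second
sentence follows from parts (1) and (2) of Theorem~\ref{thm:main}.
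\end{proof}

\subsection{Random vectors}

For a random vector $X\in V$ with $\EE\|X\|<\infty$, let $K(X)$ be the convex body with support
function $\frac12\EE|\langle\cdot,X\rangle|$, as in \cite{Vitale,BBLM}. If $X$ takes finitely many
values, then $K(X)=\sum_x\Pr(X=x)\,[x]$. Moreover,
\begin{equation}\label{eq:L1}
 d_H(K(X),K(Y))\le\tfrac12\,\EE\|X-Y\|,
\end{equation}
so $K(X)$ is always a zonoid. A standard Gaussian vector $G\in V$ satisfies
$\EE|\langle u,G\rangle|=\sqrt{2/\pi}\,\|u\|$, which gives $B(V)=K(\sqrt{2\pi}\,G)$. We write
$\|M\|$ for the maximum of $\|M(v_1,\ldots,v_p)\|$ over $v_i\in B(V_i)$. The next statement is
\cite[Corollary~4.3]{BBLM}.

\begin{corollary}\label{cor:random}
If $X_i\in V_i$ are independent integrable random vectors, then
\[
 \hM(K(X_1),\ldots,K(X_p))=K(M(X_1,\ldots,X_p)).
\]
\end{corollary}

\begin{proof}
If the $X_i$ take finitely many values, expand the left side and use \eqref{eq:segments}. In
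general, choose finitely valued measurable functions $X_{i,n}$ of $X_i$ with $X_{i,n}\to X_i$
pointwise and $\|X_{i,n}\|\le\|X_i\|$. The bound $\|M\|\prod_i\|X_i\|$ is integrable by
independence, so dominated convergence gives $X_{i,n}\to X_i$ and
$M(X_{1,n},\ldots,X_{p,n})\to M(X_1,\ldots,X_p)$ in $L^1$. Now apply \eqref{eq:L1} and
Theorem~\ref{thm:main}(1).
\end{proof}

Once $\hM$ has been constructed, the ball can take the place of the cube. This gives the optimal
Lipschitz constant. For the tensor product it is bounded independently of the dimensions, whereas
the constants in \cite[Theorem~3.10(1)]{BBLM} grow like their square roots.

\begin{corollary}
Put $c_M:=\|\hM(B(V_1),\ldots,B(V_p))\|$. For zonoids $K_i,L_i\subset rB(V_i)$,
\[
 d_H\big(\hM(K_1,\ldots,K_p),\hM(L_1,\ldots,L_p)\big)\le c_M\,r^{p-1}\sum_{i=1}^pd_H(K_i,L_i),
\]
and $c_M$ cannot be lowered. For $M(v_1,\ldots,v_p)=v_1\otimes\cdots\otimes v_p$ we have
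$c_M\le\frac12(2\pi)^{p/2}$.
\end{corollary}

\begin{proof}
Change one argument at a time and use \eqref{eq:bounded} with the unit ball as $C$. Monotonicity
gives $\|TC\|\le c_Mr^{p-1}$. Equality holds when $L_1=\{0\}$ and all the other bodies are the balls
of radius $r$. For independent standard Gaussian vectors $G_i\in V_i$, the centered vector
$G_1\otimes\cdots\otimes G_p$ has identity covariance, so
$\EE|\langle u,G_1\otimes\cdots\otimes G_p\rangle|\le\|u\|$. The last claim now follows from
Corollary~\ref{cor:random}.
\end{proof}

\subsection{Length and determinants}

The \emph{length} of $Z\in\VZ(V)$ is $\ell(Z):=\sqrt{2\pi}\,\EE h_Z(G)$. It is a continuous linear
functional with $\ell([x])=\|x\|$. Fubini's theorem gives $\ell(K(X))=\EE\|X\|$, which is the
definition used in \cite{BBLM}. For zonoids $K_i\subset V_i$ and $L_1,\ldots,L_m\subset V$ we have
\begin{gather}
 \ell\big(\hM(K_1,\ldots,K_p)\big)\le\|M\|\,\ell(K_1)\cdots\ell(K_p),\label{eq:length}\\
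 \ell(L_1\wedge\cdots\wedge L_m)=m!\,\MV(L_1,\ldots,L_m),\label{eq:MV}
\end{gather}
where $\MV$ is the mixed volume. Indeed, all four expressions are continuous and Minkowski
multilinear, so as in \cite[Theorem~5.1]{BBLM} it is enough to consider segments. For these,
\eqref{eq:length} holds by the definition of $\|M\|$, and both sides of \eqref{eq:MV} equal the
absolute determinant of the generators.

Next, split the columns of a random $m\times m$ matrix $A$ into $p$ blocks, and let $Z_j$ be the
wedge product of the columns in the $j$th block. If the $Z_j$ are independent and integrable,
Corollary~\ref{cor:random} gives the formula of \cite[Theorem~5.4]{BBLM}:
\[
 \EE|\det A|=\EE\|Z_1\wedge\cdots\wedge Z_p\|=\ell\big(K(Z_1)\wedge\cdots\wedge K(Z_p)\big).
\]

\begin{remark}\label{rem:length}
Segments show that the constant $\|M\|$ in \eqref{eq:length} is optimal. In
\cite[Theorem~4.5]{BBLM} the inequality is stated with constant $1$ for wedge products of arbitrary
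zonoids, and this needs a restriction. For
$\omega=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6\in\Lambda^2\R^6$ we have
\[
 \ell([\omega]\wedge[\omega])=\|\omega\wedge\omega\|=2\sqrt3>3=\ell([\omega])^2 .
\]
For simple vectors, Hadamard's inequality gives
$\|w_1\wedge\cdots\wedge w_p\|\le\|w_1\|\cdots\|w_p\|$. So the constant $1$ is correct for limits of
zonotopes with simple generators, and in particular when each factor is a product of zonoids
in $V$. This is the case needed for the reverse Alexandrov--Fenchel inequality in \cite{BBLM}.
Theorem~\ref{thm:main} is not affected.
\end{remark}

\begin{thebibliography}{BBLM25}

\bibitem[AL16]{AL}
G.~Aubrun and C.~Lancien.
Zonoids and sparsification of quantum measurements.
\emph{Positivity}, 20:1--23, 2016. arXiv:1309.6003.

\bibitem[BBLM22]{BBLM}
P.~Breiding, P.~B\"urgisser, A.~Lerario, and L.~Mathis.
The zonoid algebra, generalized mixed volumes, and random determinants.
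\emph{Adv. Math.}, 402:108361, 2022. Statements are cited from arXiv:2109.14996.

\bibitem[BBLM25]{BBLM2}
P.~Breiding, P.~B\"urgisser, A.~Lerario, and L.~Mathis.
Probabilistic intersection theory in Riemannian homogeneous spaces.
arXiv:2502.08256, 2025.

\bibitem[Bol69]{Bolker}
E.~D. Bolker.
A class of convex bodies.
\emph{Trans. Amer. Math. Soc.}, 145:323--345, 1969.

\bibitem[KM98]{KM}
G.~Koshevoy and K.~Mosler.
Lift zonoids, random convex hulls and the variability of random vectors.
\emph{Bernoulli}, 4(3):377--399, 1998.

\bibitem[Mat22]{Mathis}
L.~Mathis.
\emph{The Handbook of Zonoid Calculus}.
PhD thesis, SISSA, 2022.

\bibitem[McM77]{McMullen}
P.~McMullen.
Valuations and Euler-type relations on certain classes of convex polytopes.
\emph{Proc. London Math. Soc. (3)}, 35:113--135, 1977.

\bibitem[MS22]{MS}
L.~Mathis and M.~Stecconi.
Expectation of a random submanifold: the zonoid section.
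arXiv:2210.11214, 2022.

\bibitem[RS91]{RS}
H.~P. Rosenthal and S.~J. Szarek.
On tensor products of operators from $L^p$ to $L^q$.
In \emph{Functional Analysis}, Lecture Notes in Math. 1470, pages 108--132. Springer, 1991.

\bibitem[Rud76]{Rudin}
W.~Rudin.
$L^p$-isometries and equimeasurability.
\emph{Indiana Univ. Math. J.}, 25:215--228, 1976.

\bibitem[Sch14]{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second expanded edition, Cambridge University Press, 2014.

\bibitem[SZ23]{SZ}
J.~P. Steinberger and Z.~Zhang.
A product on vector measure ranges, Lorenz hulls and zonoids.
arXiv:2309.09790, revised version.

\bibitem[Vit91]{Vitale}
R.~A. Vitale.
Expected absolute random determinants and zonoids.
\emph{Ann. Appl. Probab.}, 1(2):293--300, 1991.

\end{thebibliography}

\end{document}
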